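# Global Stability of Nonlinear Waves in the Nonreciprocal Sine-Gordon Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nonreciprocal active media carry kinks and periodic waves at a speed set by the ratio of the nonreciprocity $\eta$ to the damping $\Gamma$. Numerical work has suggested that the stability of these waves is chiral. We prove that a wave is spectrally stable exactly when it is monotone and $\Gamma>|\eta|$, so that a wave and its mirror image are equally stable. We then show that the stable waves attract solutions with no smallness assumption. On the line, every sufficiently smooth finite-energy perturbation of a stable periodic wave relaxes to a phase modulation governed by the linear heat equation, with an explicit diffusion coefficient. On a ring with nonzero winding, all smooth solutions converge exponentially to one wave. Smooth finite-energy solutions on the line lose all their kink–antikink pairs, and the remaining kinks separate by an explicit logarithmic law.

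## I. Introduction

Nonreciprocal couplings let a medium amplify signals in a preferred direction. In active metamaterials they drive topological solitons and sustain breathers, and both effects are described by a damped, nonreciprocal sine-Gordon equation [1,2]. The kink speed $\eta/\Gamma$ and the linear threshold $|\eta|=\Gamma$ appear in Ref. [1]; see also Ref. [3].

Sun and Cuevas Maraver [4] wrote down the periodic waves and kinks of this model and computed their spectra and evolution for selected parameters. They found a stable wave in one direction and an unstable one in the other, and proposed a chiral stability criterion. For $\eta=\Gamma=0$, the spectral classification of periodic waves is due to Jones, Marangell, Miller and Plaza [5].

The nonlinear stability theory of dissipative periodic waves on the line is perturbative [6–8]. Its extensions to large phase modulations, proved for reaction–diffusion systems, still require data close to a slowly modulated wave [9,10]. Global results for damped wave equations are known on bounded intervals [11] and for fronts and solitons on a uniform background [12–14]. The closest of these to our result on kinks is the soliton resolution of Côte, Martel and Yuan for the damped focusing Klein–Gordon equation [14].

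This leaves two questions: which waves are stable, and what happens to solutions that start far from them? In this paper we answer both. We classify the waves of Ref. [4] for all parameters, and find that the reported chirality comes from the sign of the damping. Our main result is the nonlinear stability of the stable periodic waves under arbitrarily large perturbations, which may contain many antikinks and have an unbounded phase. To our knowledge this is new even for $\eta=0$. The proof rests on the stress, which vanishes on the wave and whose gradient is controlled by the dissipation. The same quantity determines the long-time dynamics of kinks.

## II. The continuum model, traveling waves and main results

The model is
$$\varphi_{tt}-\varphi_{xx}+\sin\varphi=-\eta\varphi_x-\Gamma\varphi_t. \tag{1}$$
As in Ref. [4], let $\Gamma\neq0$ and $c=\eta/\Gamma\neq\pm1$. With $a=1-c^2$, $z=x-ct$ and $\phi(z,t)=\varphi(x,t)$,
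$$\phi_{tt}-2c\phi_{zt}+\Gamma\phi_t=a\phi_{zz}-\sin\phi. \tag{2}$$
A *wave* is a nonconstant stationary solution $\psi(z)$ of Eq. (2), so that
$$a\psi''=\sin\psi,\qquad 1-\cos\psi-\tfrac a2\psi'^2=E. \tag{3}$$
Either $\psi$ is periodic modulo $2\pi$, or it is a kink. For $a>0$, the waves with $0<E<2$ are librational and not monotone. Up to translations and sign, the others are the kink ($E=0$) and the rotational waves, or *trains* ($E<0$):
$$\psi_{\rm k}=4\arctan e^{z/\sqrt a},\qquad \psi=\pi+2\,\mathrm{am}\Big(\frac{z}{k\sqrt a},k\Big),\quad k^2=\frac2{2-E}.$$

The spectrum of a wave is the set of $\lambda$ for which
$$\mathcal P(\lambda)=\lambda^2+\Gamma\lambda-2c\lambda\partial_z+H,\qquad H=-a\partial_z^2+\cos\psi,$$
is not invertible from $H^2(\mathbb R)$ to $L^2(\mathbb R)$. The wave is spectrally stable if its spectrum lies in $\operatorname{Re}\lambda\le0$.

**Theorem 1.** *A wave is spectrally stable if and only if it is monotone and $\Gamma>|\eta|$. If $\Gamma<|\eta|$, every wave has spectrum with real part arbitrarily close to $(|\eta|-\Gamma)/2>0$.*

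A train $\psi$ is a diffeomorphism of $\mathbb R$. Hence *every* field can be written uniquely as
$$\phi(z,t)=\psi\big(z+\theta(z,t)\big).$$
Put $\theta_0=\theta(\cdot,0)$. With $\mathbf K,\mathbf E$ the complete elliptic integrals, define
$$D=\frac{\Gamma^2-\eta^2}{\Gamma^3}\,\frac{(1-k^2)\mathbf K(k)^2}{\mathbf E(k)^2},\qquad G_t(z)=\frac{e^{-z^2/4Dt}}{\sqrt{4\pi Dt}}. \tag{4}$$

**Theorem 2.** *Let $\Gamma>|\eta|$.*

*(a) Let $\psi$ be any train, and let $\theta_0'$ and $\phi_t(\cdot,0)$ belong to $H^2(\mathbb R)$. Then $\theta_z,\theta_t\to0$ in $L^2\cap L^\infty$ as $t\to\infty$, and*
$$\|\theta(\cdot,t)-G_t*\theta_0\|_\infty\to0 .$$

*(b) If also $\theta_0,\theta_0',\phi_t(\cdot,0)\in L^1$, there is a constant $M$ such that, uniformly in $z$,*
$$\phi(z,t)=\psi(z)+M\,G_t(z)\,\psi'(z)+o(t^{-1/2}).$$
*There are data with $M\ne0$, so the rate $t^{-1/2}$ is optimal.*

*(c) On a ring, $\phi(z+L,t)=\phi(z,t)+2\pi N$ with $N\geq1$, every solution with data in $H^3_{\rm loc}\times H^2_{\rm loc}$ converges exponentially in $H^1\times L^2$ to a translate of the train of period $L/N$.*

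Part (a) covers every perturbation of $\psi$ in $H^3\times H^2$, arbitrary phase offsets between $z=\pm\infty$, and unbounded phases. Part (c) is the geometry of the simulations in Ref. [4].

For finite-energy fields on the line, the symmetries $\phi\to-\phi$ and $\phi\to\phi+2\pi$ let us assume $\phi(-\infty)=0$ and $\phi(+\infty)=2\pi N$ with $N\ge0$.

**Theorem 3.** *Let $\Gamma>|\eta|$, and suppose that $\phi_z,\phi_t\in H^2(\mathbb R)$ and $\sin(\phi/2)\in L^2(\mathbb R)$ at $t=0$. Then there are $y_1(t)<\dots<y_N(t)$ with*
$$\Big\|\phi-\sum_{j=1}^N\psi_{\rm k}(\cdot-y_j)\Big\|_{H^1}+\|\phi_t\|_{L^2}\to0 .$$
*For $N\le1$ the convergence is exponential, with $y_1$ constant if $N=1$. For $N\ge2$ the sum $\sum_jy_j$ converges, and*
$$y_{j+1}-y_j=\sqrt a\,\log\frac{8t}{\Gamma j(N-j)}+o(1). \tag{5}$$

## III. Spectral stability and chirality

The reflection $x\to-x$ maps $(\Gamma,\eta,c)$ to $(\Gamma,-\eta,-c)$ and leaves the spectrum unchanged. Mirror images therefore have identical stability.

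Reference [4] reverses $c$ by changing the sign of $\Gamma$ at fixed $\eta$. This is the time reversal $t\to-t$, which maps $\lambda$ to $-\lambda$. The unstable subluminal waves found there live in a medium with negative damping, and by Theorem 1 they are unstable even for $\eta=0$.

We now prove Theorem 1.

*Monotone waves with $\Gamma>|\eta|$.* Here $a>0$, and $\psi'$ is a solution of $H\psi'=0$ without zeros. For test functions $w$ this gives $(Hw,w)=a\int\psi'^2|(w/\psi')'|^2$, so $H\ge0$. For $\operatorname{Re}\lambda>0$,
$$\operatorname{Re}\frac{(\mathcal P(\lambda)w,w)}{\lambda}=(\Gamma+\operatorname{Re}\lambda)\|w\|^2+\frac{\operatorname{Re}\lambda}{|\lambda|^2}(Hw,w)\ge\Gamma\|w\|^2 .$$
The adjoint obeys the same bound, so $\mathcal P(\lambda)$ is invertible.

*Reduction of periodic waves to Hill's equation.* Let $l$ be a period of $\psi$ modulo $2\pi$. Scott's substitution [15,5], $w=e^{-c\lambda z/a}U$, turns $\mathcal P(\lambda)w=0$ into
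$$HU=-(\lambda^2/a+\Gamma\lambda)U .$$
Let $\Delta(\lambda)$ be the trace of its monodromy matrix. If
$$d(\lambda):=\Delta(\lambda)-2\cosh(c\lambda l/a)=0,$$
there is an $l$-periodic $w$, and $\lambda$ is in the spectrum. With $\mu=\lambda/a+\Gamma/2$, the standard asymptotics of Hill's equation [16] read $\Delta=2\cosh\mu l+O(e^{|\operatorname{Re}\mu|l}/|\mu|)$. Hence
$$d=4\sinh\Big[\frac l2\Big(\frac\lambda{1-c}+\frac\Gamma2\Big)\Big]\sinh\Big[\frac l2\Big(\frac\lambda{1+c}+\frac\Gamma2\Big)\Big]+O\Big(\frac{e^{|\operatorname{Re}\mu|l}}{|\mu|}\Big).$$

*Periodic waves with $\Gamma<|\eta|$.* One of the two factors has zeros $\lambda_n\to\infty$ on the line $\operatorname{Re}\lambda=(|\eta|-\Gamma)/2$. Along a subsequence, $d(\lambda_n+\zeta)$ converges locally uniformly to a nonzero entire function vanishing at $\zeta=0$. By Hurwitz's theorem, $d$ has zeros $\lambda_n+o(1)$.

*Librational waves with $\Gamma>|\eta|$.* Equation (3) gives $H\sin(\psi/2)=-\frac E2\sin(\psi/2)$, and $\sin(\psi/2)$ is $l$-periodic. At the positive root $\lambda_0$ of $\lambda^2/a+\Gamma\lambda=E/2$ we thus have $\Delta=2$ and $d\le0$. Since $|c|<1$, $d\to+\infty$ as $\lambda\to+\infty$. So $d$ has a real zero $\lambda\ge\lambda_0>0$.

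*Kinks with $\Gamma<|\eta|$.* At infinity $\cos\psi\to\epsilon\in\{1,-1\}$. Cutting off $e^{i\xi z}$ far from the core shows that the spectrum contains
$$\lambda=ic\xi-\tfrac\Gamma2\pm\sqrt{\tfrac{\Gamma^2}4-\epsilon-\xi^2-i\eta\xi},\qquad\xi\in\mathbb R .$$
As $\xi\to\infty$ the real parts tend to $(-\Gamma\pm|\eta|)/2$. ∎

## IV. Nonlinear dynamics

From now on $\Gamma>|\eta|$. We measure $z$ in units of $\sqrt a$ and put $b=c/\sqrt a$ and $v=\phi_t$. Equation (2) becomes
$$F:=\phi_{zz}-\sin\phi=v_t-2bv_z+\Gamma v . \tag{6}$$
Both $v$ and $\phi_z$ solve the linearized equation
$$\mathcal Df+f\cos\phi=0,\qquad \mathcal D=\partial_t^2-2b\partial_z\partial_t+\Gamma\partial_t-\partial_z^2. \tag{7}$$

In all the cases above $F(\cdot,0)\in H^1$, and the nonlinearity is globally Lipschitz. Linear theory, applied first to $\phi-\phi(\cdot,0)$ and then to Eq. (7), gives a unique global solution with $(v,v_t)\in C([0,\infty);H^2\times H^1)$.

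We write $\|\cdot\|$ for the $L^2$ norm on the line or ring. The constants $C,\kappa,\kappa'>0$, and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$, may depend on the solution but not on $z$ or $t$. The letter $K$ denotes a sufficiently large constant.

### A. Energy and stress

For trains put $u=z+\theta$ and $m=\psi'^2$. Unless another argument is shown, $m$ is evaluated at $u$. On the ring, $\psi$ is the train of period $L/N$. It exists and is unique up to translation, because the period increases from $0$ to $\infty$ as $E$ increases from $-\infty$ to $0$. Then $\theta$ is $L$-periodic.

We use the energies
$$\mathcal E=\tfrac12\int m\,(\theta_t^2+\theta_z^2)\ \ \text{(trains)},\qquad \mathcal E=\int\big(\tfrac12v^2+\tfrac12\phi_z^2+1-\cos\phi\big)\ \ \text{(kinks)}.$$
In both cases
$$\dot{\mathcal E}=-\Gamma\|v\|^2. \tag{8}$$
For kinks this is immediate. For trains we complete the square in Bogomolny's manner [17]. Let $S(\phi)=\sqrt{2(1-\cos\phi-E)}$ and $\beta=\phi_z-S(\phi)=\psi'(u)\theta_z$. Then $F=\beta_z+S'\beta$ and $\beta_t=v_z-S'v$, so
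$$\tfrac12(v^2+\beta^2)_t=(bv^2+v\beta)_z-\Gamma v^2 ,$$
which integrates to Eq. (8).

The stress, with $E=0$ for kinks, is
$$\sigma=\tfrac12\phi_z^2-(1-\cos\phi)+E,\qquad \sigma_z=\phi_zF. \tag{9}$$

**Lemma 1.** *There is a quantity $W(t)\simeq\|v\|_{H^1}^2+\|v_t\|^2$ with*
$$\frac d{dt}(W+K\mathcal E)\le-\kappa W. \tag{10}$$
*Moreover $\int_0^\infty W<\infty$ and $\|v\|_{H^2}+\|v_t\|_{H^1}\to0$. The functions $\phi_z$ and $\phi_{zz}$ are uniformly bounded, and $\|F\|+\|\sigma_z\|\lesssim W^{1/2}$.*

*Proof.* Suppose $\mathcal Df+f=g$, and let $\mathcal N[f]=\frac12\|f\|_{H^1}^2+\frac12\|f_t\|^2+\delta(f,f_t)$. For small $\delta>0$,
$$\dot{\mathcal N}=-\Gamma\|f_t\|^2+\delta\big[\|f_t\|^2-\|f\|_{H^1}^2-(2bf_z+\Gamma f,f_t)\big]+(g,f_t+\delta f)\le-\kappa\mathcal N+C\|g\|^2 .$$
Take $f=v$, $g=(1-\cos\phi)v$ and $W=\mathcal N[v]$. With Eq. (8) this gives Eq. (10), so $W$ is integrable. Since also $\dot W\le CW$, we have $W\to0$. Equation (6) gives $\|F\|\lesssim W^{1/2}$.

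On unit intervals, the energy bounds $\phi_z$ in $L^2$, and Eq. (6) bounds $\phi_{zz}$ in $L^2$. Hence $\phi_z$ is bounded. It follows that $\|g_z\|^2\lesssim W\to0$, and the same inequality with $f=v_z$ gives $\mathcal N[v_z]\to0$. Thus $F\to0$ in $H^1$, and $\phi_{zz}$ is bounded. ∎

### B. Large perturbations become monotone

For trains,
$$\sigma=\tfrac12m\,(u_z^2-1)=m\,\theta_z\big(1+\tfrac12\theta_z\big). \tag{11}$$
On the line, $\|\sigma\|\lesssim\mathcal E^{1/2}$ because $\theta_z$ is bounded. Therefore
$$\|\sigma\|_\infty^2\le\|\sigma\|\,\|\sigma_z\|\lesssim(\mathcal EW)^{1/2}\to0 . \tag{12}$$
On the ring, $\theta_z$ vanishes somewhere, so $\sigma$ does too, and $\|\sigma\|_\infty^2\lesssim W\to0$.

In both cases $u_z^2\to1$ uniformly. At each time $u_z=1+\theta_z$ is continuous and takes values arbitrarily close to $+1$. Hence $\|\theta_z\|_\infty\to0$. We fix $t_0\ge1$ such that, for $t\ge t_0$,
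$$|\theta_z|\le\tfrac12,\qquad\phi_z\simeq1,\qquad\sigma\simeq\theta_z .$$
In particular, all antikinks have disappeared by the time $t_0$.

*Proof of Theorem 2(c).* On the ring, $\mathcal E\lesssim\|v\|^2+\|\sigma\|^2\lesssim W$ for $t\ge t_0$. By Eq. (10), $W+K\mathcal E$ decays exponentially. So do $\|\theta_t\|$ and $\|\theta_z\|$, and $\theta$ converges exponentially in $H^1$ to a constant. ∎

### C. Decay of the local velocity

On the line, for $t\ge t_0$, let
$$\omega=v/\phi_z=\theta_t/u_z,\qquad P=\phi_z^2,\qquad A_1=\tfrac12\int P(\omega_t^2+\omega_z^2).$$
We also write $q(f)=f_t^2-2bf_tf_z-f_z^2$, so that $q(f)\le-\frac12f_z^2+Cf_t^2$.

**Lemma 2.** *After increasing $t_0$, for $t\ge s\ge t_0$,*
$$W(t)+\int_s^\infty A_1\lesssim W(s). \tag{13}$$
*Consequently $W(t)=o(1/t)$.*

*Proof.* Since $\omega$ is the ratio of two solutions of Eq. (7), it solves an equation without a potential term:
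$$(P\omega_t-bP\omega_z)_t+\Gamma P\omega_t=(P\omega_z+bP\omega_t)_z .$$
Let $A_0=\int P\omega(\omega_t-b\omega_z)+\frac\Gamma2\int P\omega^2$. Multiplying the equation by $\omega_t$ and by $\omega$ gives
$$\dot A_1=-\Gamma\int P\omega_t^2-\tfrac12\int P_t\,q(\omega),\qquad \dot A_0=\int P\,q(\omega)+\tfrac\Gamma2\int P_t\,\omega^2 .$$
Here
$$P_t=2\phi_zv_z=P_z\omega+2P\omega_z, \tag{14}$$
and $\|P_t\|_\infty\to0$ by Lemma 1. An integration by parts gives $\int P_t\omega^2=-\int P\omega^2\omega_z$. For any $\varepsilon>0$ this is at most $\varepsilon\|\omega_z\|^2+C_\varepsilon\|\omega\|_{H^1}^4$.

By Lemma 1, $A=A_0+KA_1$ satisfies $A\simeq\|\omega\|_{H^1}^2+\|\omega_t\|^2\simeq W$. For large $t$ the identities above give
$$\dot A\le-\kappa A_1+CA^2 .$$
Since $A$ is integrable, Gronwall's inequality gives Eq. (13). Finally, $tW(t)\lesssim\int_{t/2}^tW\to0$. ∎

### D. The phase equation

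Let $\langle\cdot\rangle$ denote the mean over a period of the train. Choose periodic functions $g_1,g_2$ of mean zero with
$$g_1'=m-\langle m\rangle,\qquad g_2'=1/m-\langle1/m\rangle .$$
Define the corrected phase $\vartheta=\theta-g_2(u)\sigma$, and put $R=|\omega_t|+|\omega_z|+|\omega|(|\omega|+|\sigma|)$. We claim that, pointwise for $t\geq t_0$,
$$\vartheta_z=\langle1/m\rangle\,\sigma+O(|\sigma_z|+\sigma^2), \tag{15}$$
$$\sigma_z=\Gamma\langle m\rangle\,\omega+\partial_z\big[(\Gamma g_1(u)-bP)\,\omega\big]+O(R), \tag{16}$$
$$\vartheta_t=\omega+O(R). \tag{17}$$

Equation (15) follows from $\theta_z=\sigma/m+O(\sigma^2)$ and $\partial_zg_2(u)=1/m-\langle1/m\rangle+O(\sigma)$.

For Eq. (16), insert $v=\phi_z\omega$ into $\sigma_z=\phi_z(v_t-2bv_z+\Gamma v)$ and use Eq. (14):
$$\sigma_z=\Gamma P\omega-b(P\omega)_z-bP\omega_z+P\omega_t+\tfrac12P_t\omega .$$
The last three terms are $O(R)$. Since $P=mu_z^2=\langle m\rangle+\partial_zg_1(u)+O(\sigma)$, the first term is $\Gamma\langle m\rangle\omega+\Gamma(g_1(u)\omega)_z+O(R)$. The same formula shows that $|\sigma_z|\lesssim|\omega|+|\omega_z|+|\omega_t|$.

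For Eq. (17), use $\theta_t=\omega+O(\sigma\omega)$ and $\sigma_t=\phi_zv_z-v\sin\phi=P\omega_z+\sigma_z\omega=O(R)$.

Eliminating $\omega$ and $\sigma$ from the leading terms of Eqs. (15)–(17) yields
$$\vartheta_t-D\vartheta_{zz}=\partial_zf_0+f_1+f_2,\qquad D=\frac1{\Gamma\langle m\rangle\langle1/m\rangle}. \tag{18}$$
The remainders obey $|f_0|\lesssim|\omega|+|\sigma_z|+\sigma^2$, $|f_1|\lesssim|\omega|(|\omega|+|\sigma|)$ and $|f_2|\lesssim|\omega_t|+|\omega_z|$. With Eq. (12),
$$\|f_0\|\lesssim W^{1/2}+\mathcal E^{3/4}W^{1/4},\qquad\|f_1\|_{L^1}\lesssim(\mathcal EW)^{1/2},\qquad\|f_2\|\lesssim A_1^{1/2}.$$
Since $\langle\mathrm{dn}^2\rangle=\mathbf E/\mathbf K$ and $\langle\mathrm{dn}^{-2}\rangle=\mathbf E/[(1-k^2)\mathbf K]$, this $D$ becomes Eq. (4) in the original units.

The difference $\vartheta-\theta_0$ is continuous in time with values in $H^1$, so Duhamel's formula applies. Using $\|\partial_zG_t\|\lesssim t^{-3/4}$, $\|G_t\|_\infty\lesssim t^{-1/2}$ and $\|G_t\|\lesssim t^{-1/4}$, we get for $T>s\ge t_0$
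$$\|\vartheta(T)-G_{T-s}*\vartheta(s)\|_\infty\lesssim\int_s^T\Big[\frac{W^{1/2}+\mathcal E^{3/4}W^{1/4}}{(T-t)^{3/4}}+\frac{(\mathcal EW)^{1/2}}{(T-t)^{1/2}}+\frac{A_1^{1/2}}{(T-t)^{1/4}}\Big]dt. \tag{19}$$

*Proof of Theorem 2(a).* Take $s=t_0$ in Eq. (19). By Lemma 2 the first two numerators are $o(t^{-1/4})$ and $o(t^{-1/2})$, so their contributions tend to zero.

For the third term, Eq. (13) and the Cauchy–Schwarz inequality give $\int_t^{2t}A_1^{1/2}\lesssim(tW(t))^{1/2}\lesssim1$. Hence the interval $[t_0,T/2]$ contributes $O(T^{-1/4}\log T)$. The interval $[T/2,T]$ contributes $O(T^{1/4}W(T/2)^{1/2})=o(1)$.

Since $\vartheta(t_0)-\theta_0$ and $\theta_0'$ lie in $L^2$,
$$\|G_{T-t_0}*\vartheta(t_0)-G_T*\theta_0\|_\infty\lesssim T^{-1/4}.$$
Also $\|\vartheta-\theta\|_\infty\to0$ by Eq. (12). This proves $\|\theta-G_t*\theta_0\|_\infty\to0$.

It remains to show that $\|\theta_z\|\to0$. We have
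$$\|\theta_z\|^2\lesssim\int\sigma\theta_z=-\int\sigma_z(\theta-\theta_0)+\int\sigma\theta_0' .$$
The first term tends to zero, because $\|\sigma_z\|=o(t^{-1/2})$ and $\|\theta-\theta_0\|\lesssim\int_0^t\|v\|\lesssim t^{1/2}$. The second tends to zero, because $\sigma$ is bounded in $L^2$ and tends to zero uniformly. ∎

### E. Localized perturbations

We now prove Theorem 2(b). Multiplying Eq. (6) by $\psi'(u)$ gives the exact balance law
$$\rho_t=\mathcal J_z+Q, \tag{20}$$
where
$$\rho=\Gamma\int_0^\theta m(z+s)\,ds+m(\theta_t-b\theta_z),\qquad\mathcal J=m(\theta_z+b\theta_t),\qquad Q=\tfrac12m'(u)\,q(\theta).$$

*Improved decay.* Now $\theta_0\in L^2$, so $\|\theta\|_\infty\to0$ by part (a). Multiplying Eq. (20) by $\theta$ gives
$$\dot B_0=\int\big(m+\tfrac12\theta m'\big)q(\theta),\qquad B_0=\int\Big[\Gamma\int_0^\theta s\,m(z+s)\,ds+m\theta(\theta_t-b\theta_z)\Big]dz .$$
Whenever $\|\theta\|_\infty$ is small, the functional $B=B_0+K\mathcal E\simeq\|\theta\|^2+\mathcal E$ therefore satisfies
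$$\dot B\le-\kappa\mathcal E. \tag{21}$$
Thus $\|\theta\|$ is bounded and $\mathcal E$ is integrable. In particular $Q$ is integrable in space and time, and $\mathcal E\lesssim1/t$ by monotonicity. Equation (10) then gives $\int_t^\infty W\lesssim1/t$, and Eq. (13) gives $W\lesssim t^{-2}$. Using these rates in Eqs. (12), (13) and (19), with $s=T/2$, we obtain
$$\theta(T)=G_{T/2}*\theta(T/2)+O(T^{-3/4})\quad\text{uniformly}. \tag{22}$$

*The profile.* Let $g_3$ be a periodic primitive of $g_1$. Then
$$\int_0^\theta m(z+s)\,ds=\langle m\rangle\theta+\partial_z[g_3(u)-g_3(z)]-g_1(u)\theta_z .$$
From this identity and Eq. (15), for $t\ge t_0$,
$$\rho=\Gamma\langle m\rangle\theta+\partial_zO(\theta)+O(|\theta_z|+|v|),\qquad \mathcal J=\frac{\theta_z}{\langle1/m\rangle}+\partial_zO(\sigma)+O(|v|+|\sigma_z|+\sigma^2).$$

Fix $y$ and test Eq. (20) against $\chi=G_{T-t}(y-z)$ for $t\le T/2$. Then $\chi_t=-D\chi_{zz}$ and $\|\partial_z^n\chi\|\lesssim T^{-1/4-n/2}$. The leading terms cancel by the definition of $D$, leaving
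$$\Big|\frac d{dt}\int\rho\chi-\int Q\chi\Big|=\Big|\int\mathcal J\chi_z+D\int\rho\chi_{zz}\Big|\lesssim T^{-7/4}+t^{-1/2}T^{-5/4}+t^{-1}T^{-3/4}$$
for $t\ge t_0$. For $t\le t_0$ the left side is $O(T^{-3/4})$, since $\rho$ and $\mathcal J$ are bounded in $L^2$. At $t=T/2$ we have $\int\rho\chi=\Gamma\langle m\rangle\int\theta\chi+O(T^{-3/4})$. Integrating in time and using Eq. (22),
$$\Gamma\langle m\rangle\,\theta(T)=G_T*\rho(0)+\int_0^{T/2}G_{T-t}*Q(t)\,dt+O(T^{-3/4}\log T).$$

The quantity $T^{1/2}\|G_{T-t}(\cdot-z)-G_T\|_\infty$ is bounded for $t\le T/2$ and tends to zero for fixed $(z,t)$. Dominated convergence gives
$$\theta(T)=MG_T+o(T^{-1/2}),\qquad M=\frac1{\Gamma\langle m\rangle}\Big(\int\rho(0)\,dz+\iint Q\,dz\,dt\Big).$$
The stated expansion follows from $\phi=\psi+\psi'\theta+O(\theta^2)$.

Finally, take $\theta_0=0$ and $\phi_t(\cdot,0)=\varepsilon f$, with $f$ a test function such that $\int\psi'f\ne0$. We have $\|\theta\|_\infty^2\lesssim B$, and the constants here and in Eq. (21) depend only on $\psi$, $\Gamma$ and $b$. For small $\varepsilon$, a continuity argument shows that Eq. (21) holds from $t=0$. Hence $\iint|Q|=O(\varepsilon^2)$, while $\int\rho(0)=\varepsilon\int\psi'f$. So $M\ne0$. ∎

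### F. Kinks

We prove Theorem 3. Computing the force between kinks from the stress goes back to Manton [18]. The resulting system for the positions is the one in Ref. [14], whose separation of attracting from repelling pairs we also follow.

*Step 1: the cores.* By Eq. (9), $\|\sigma\|_\infty\le\|\phi_z\|\,\|F\|\to0$. So at points where $\cos\phi=-1$, the slope $|\phi_z|$ tends to $2$. These points stay in a compact set on bounded time intervals, because $\phi-\phi(\cdot,0)$ is continuous with values in $H^1$.

By the implicit function theorem, for large $t$ they form a fixed number $n$ of $C^1$ curves $y_1<\dots<y_n$, with $|\dot y_j|\lesssim W^{1/2}$. The signs $s_j=\operatorname{sgn}\phi_z(y_j)$ are constant, and $\sum s_j=N$.

Let $\Phi_j=s_j(\phi-\phi(y_j))$. Since $\phi_{zz}=\sin\phi+F$ and $\|F\|\to0$, continuous dependence for this ordinary differential equation gives
$$\Phi_j(y_j+\cdot)\to\psi_{\rm k}-\pi\quad\text{in }C^1_{\rm loc}. \tag{23}$$
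Hence $r_j=y_{j+1}-y_j\to\infty$. Put $p=\sum_{j=1}^{n-1}e^{-r_j}$ and $\epsilon_j=s_js_{j+1}$.

*Step 2: the gaps.* Set $y_0=-\infty$ and $y_{n+1}=\infty$. On $(y_j,y_{j+1})$, subtract a multiple of $2\pi$ from $\phi$ to obtain $w\in(-\pi,\pi)$. The functions $\beta_\pm=w_z\pm2\sin(w/2)$ satisfy
$$\partial_z\beta_\pm=\pm\cos(w/2)\,\beta_\pm+F,\qquad\sigma=\tfrac12\beta_+\beta_-,\qquad|w|+|w_z|\lesssim|\beta_+|+|\beta_-| .$$
We have $\int(1-\cos\frac w2)\le\int\sin^2\frac w2\le\mathcal E$. So the decaying integrating factor between $z$ and $z'$ is comparable to $e^{-|z-z'|}$. Integrating from the two ends gives
$$\beta_-=(4s_j+o(1))\,e^{-\int_{y_j}^z\cos\frac w2}+R_-,\qquad\beta_+=(4s_{j+1}+o(1))\,e^{-\int_z^{y_{j+1}}\cos\frac w2}+R_+ . \tag{24}$$
Here $\|R_\pm\|+\|R_\pm\|_\infty\lesssim W^{1/2}$, and the term from an infinite endpoint is absent.

Thus the squared $H^1$ norm of $w$ at distance more than $\ell$ from the cores is $O(e^{-2\ell}+W)$. Together with Eq. (23), this shows that
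$$\Big\|\phi-\sum_{j=1}^n s_j\psi_{\rm k}(\cdot-y_j)\Big\|_{H^1}\to0 .$$
It also shows that $\int(1-\cos\frac w2)$, taken over the half of a gap adjacent to a core, tends to $\int_0^\infty(1-\tanh)=\log2$. At the midpoint $z_j$ of a finite gap, Eq. (24) therefore yields
$$\sigma(z_j)=32\,\epsilon_je^{-r_j}+o(p)+O(W+\sqrt{pW}),\qquad w^2+w_z^2\lesssim p+W. \tag{25}$$

*Step 3: the motion.* Let $I_j=(z_{j-1},z_j)$, with $z_0=-\infty$ and $z_n=\infty$. On $I_j$ put $\beta=\partial_z\Phi_j-2\cos(\Phi_j/2)$. This equals $s_j\beta_+$ to the right of $y_j$ and $s_j\beta_-$ to the left. By Eq. (24), $\int_{I_j}\beta^2\lesssim p+W$. Define
$$X_j=4\int_{I_j}\big[\sin(\Phi_j/2)-\operatorname{sgn}(z-y_j)\big]dz,\qquad\Pi_j=\int_{I_j}(v\phi_z-b\phi_z^2)\,dz .$$
By Step 2, $X_j\to0$ and $\Pi_j\to-8b$. Since $v\phi_z=4\partial_t\sin(\Phi_j/2)+s_jv\beta$,
$$\int_{I_j}v\phi_z=\dot X_j-8\dot y_j+O(W+\sqrt{pW}).$$
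The terms from the moving endpoints fit in this error, by Eq. (25) and $|\dot z_j|+\|v\|_\infty\lesssim W^{1/2}$.

Multiplying Eq. (6) by $\phi_z$ gives the momentum balance
$$(v\phi_z-b\phi_z^2)_t+\Gamma v\phi_z=(\sigma+\tfrac12v^2)_z .$$
Integrate it over $I_j$, and set $Y_j=y_j-(\Pi_j+8b+\Gamma X_j)/(8\Gamma)=y_j+o(1)$. Then
$$8\Gamma\dot Y_j=\sigma(z_{j-1})-\sigma(z_j)+O(W+\sqrt{pW}),\qquad\sigma(z_0)=\sigma(z_n)=0. \tag{26}$$

Let $\delta(t)=t^{-1}+(\int_t^\infty W)^{1/2}$. Then $\delta\to0$, $W/\delta$ is integrable, and $\sqrt{pW}\le\delta p+W/\delta$. So each error in Eqs. (25) and (26) is the sum of an $o(p)$ term and an integrable term. We absorb the integrable term into $Y_j$, which changes $Y_j$ by $o(1)$. For $n\ge2$ this produces $p_j=e^{-r_j+o(1)}$, $1\le j\le n-1$, with
$$\frac{\dot p_j}{p_j}=-\frac4\Gamma\sum_i\mathsf L_{ji}\,\epsilon_ip_i+o(p). \tag{27}$$
Here $\mathsf L$ is the positive definite tridiagonal matrix with $2$ on the diagonal and $-1$ beside it. Since $p_j\to0$, Eq. (27) forces $\int^\infty p=\infty$.

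*Step 4: no antikinks survive.* Let $\Sigma_\pm$ be the sum of the $p_j$ with $\epsilon_j=\pm1$. Multiply Eq. (27) by $p_j$ and sum over each group. The couplings between the groups come from the negative entries of $\mathsf L$; they decrease $\Sigma_+$ and increase $\Sigma_-$. Positivity of $\mathsf L$ then gives
$$\dot\Sigma_+\le-\kappa\Sigma_+^2+o(p)\Sigma_+,\qquad\dot\Sigma_-\ge\kappa\Sigma_-^2-o(p)\Sigma_- .$$

Suppose that some $\epsilon_j=-1$. Either $\Sigma_+\equiv0$, or $\frac d{dt}\log(\Sigma_-/\Sigma_+)\ge\kappa p/2$ for large $t$, so that $\Sigma_-/\Sigma_+\to\infty$. In both cases $p\lesssim\Sigma_-$ eventually, and then $\Sigma_-$ increases. This contradicts $\Sigma_-\to0$. So all the $s_j$ are equal, and $n=N$.

*Step 5: the spacing.* For $N\ge2$ let $\xi_j=4tp_j/\Gamma$ and $\xi_j^*=j(N-j)/2$, so that $(\mathsf L\xi^*)_j=1$. Equation (27) becomes
$$t\dot\xi_j/\xi_j=-(\mathsf L(\xi-\xi^*))_j+o(|\xi|).$$
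Volterra's function $\Lambda=\sum_j[\xi_j-\xi_j^*-\xi_j^*\log(\xi_j/\xi_j^*)]\ge0$ satisfies
$$t\dot\Lambda\le-\kappa|\xi-\xi^*|^2+o(1).$$
When $\Lambda\ge\varepsilon>0$, the distance $|\xi-\xi^*|$ is bounded below, so $\Lambda$ decreases at a definite rate in $\log t$ for large $t$. Hence $\Lambda\to0$ and $\xi\to\xi^*$. This is Eq. (5).

*Step 6: the rates.* On $I_j$,
$$\tfrac12\phi_z^2+1-\cos\phi=\tfrac12\beta^2+4\,\partial_z\sin(\Phi_j/2).$$
Hence $\mathcal E=8N+O(W+p)$; for $N=0$ this follows directly from Eq. (24). Since $\mathcal E$ is nonincreasing, $\mathcal E\ge8N$. By Eq. (10), $Z=W+K(\mathcal E-8N)\ge0$ satisfies
$$\dot Z\le-\kappa W\le-\kappa'Z+Cp .$$

If $N\le1$, then $p=0$ and $\|v\|_{H^1}$ decays exponentially. So $\phi$ converges exponentially in $H^1$, and by Step 2 the limit is zero or a kink.

If $N\ge2$, then $p\lesssim1/t$, so $Z\lesssim1/t$ and $\int_t^\infty W\lesssim1/t$. This gives $\int_t^{2t}\sqrt{pW}\lesssim t^{-1/2}$, so the errors in Eq. (26) are integrable. The stresses cancel when Eq. (26) is summed over $j$, and $\sum_jy_j$ converges. ∎

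## V. Conclusions

The stability of the waves of Eq. (1) is decided by monotonicity and by the inequality $\Gamma>|\eta|$. It does not depend on the sign of $\eta$. Nonreciprocity selects the direction of motion instead, and it does so globally: a kink, or a train on a ring, that is launched in the wrong direction turns around and converges to the wave of speed $\eta/\Gamma$.

On the line, a train recovers from disturbances of any size by phase diffusion. The proof of Theorem 2 uses only the smoothness and periodicity of the potential. It therefore extends to any smooth periodic on-site potential, with $D=a/(\Gamma\langle\psi'^2\rangle\langle\psi'^{-2}\rangle)$.

The instability statements of Theorem 1 are spectral, and the nonlinear theorems assume $H^3\times H^2$ regularity and finite energy, measured relative to the train in Theorem 2. Large bounded perturbations of infinite energy, and the lattice model from which Eq. (1) is derived, are left open.
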